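\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial_x}
\newcommand{\pu}{\partial_u}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A Short Proof of the Bispectral Duality]
{A Short Proof of the Bispectral Duality\\ for Spaces of Quasi-Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a space with a basis of quasi-polynomials $p(x)e^{\la x}$ of
positive degrees. Mukhin, Tarasov, and Varchenko proved that a certain
integral transform takes $V$ to a space $U$ of the same kind, interchanging
the variable with the derivative in the fundamental operator and the degrees
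of the polynomials with the exponents at the singular points. We deduce this
theorem from one calculation with an indicial polynomial, applied first to
$V$ and then to $U$. No order or degree of a Wronskian has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a space with a basis of quasi-polynomials $p_{ij}(x)e^{\la_ix}$
which contains no pure exponential. Let $D=\sum A_{ij}x^i\p^j$ be the
differential operator with kernel $V$ whose coefficients are coprime
polynomials. The main theorem of Mukhin, Tarasov, and Varchenko
\cite[Theorem 2.6]{MTV1} has two halves. The first says that the kernel $U$
of $D^\flat=\sum A_{ij}u^j\pu^i$ is given by an integral transform and is
spanned by quasi-polynomials, whose degrees are determined by the exponents of
$V$ at its singular points. The second says that the singular points of $U$
are the numbers $\la_i$, and that the exponents there are determined by the
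degrees of the $p_{ij}$. The precise statement is Theorem \ref{main} below.

In this paper we give a short self-contained proof. It rests on the
observation that {\it the second half for $V$ is the first half for $U$.}
Indeed, the first half can be proved without any reference to the values of
the degrees of the $p_{ij}$, and $(D^\flat)^\flat=D$. Hence the transform
applied twice returns $V$, and the exponents of $U$ can be read off from $V$.

In \cite{MTV1} involutivity is a corollary of the full theorem, and the second
half has a separate proof. That proof finds the exact degree of the Wronskian
of $V$ and the exact orders at infinity of certain ratios of Wronskians,
obtains some of the exponents of $U$ by integrating over a large circle, and
gets the others from a global relation between degrees and exponents. All four
steps disappear here. For the first half, \cite{MTV1} uses the orders of the
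Wronskian minors at a singular point, the exponents of the conjugate space,
the formal conjugate operator, and the limit of the fundamental operator at
infinity. We use one factorization formula and the roots of one polynomial.
Every auxiliary statement is proved below from linear algebra and the fact
that an equation of order $k$ has at most $k$ independent solutions.

Two steps are kept from \cite{MTV1}: the degree of a transform is found from
the order of a pole, and $D^\flat$ is recognized as the operator of $U$ by the
coprimality of its coefficients. Factorization, integrating factors, and
indicial polynomials are classical, see \cite[Chapters V, XVI]{I}, and see
\cite{TU} for factorizations in the present setting. It is also classical that
the Laplace transform relates exponents at a finite point to exponents at
infinity, see for instance \cite[Section 4.2]{H}. The duality is a form of
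Wilson's bispectral involution \cite{W}, and the use of the map
$D\mapsto D^\flat$ in that theory is developed in \cite{KR, BHY}. A difference
analog of the theorem is given in \cite{MTV2}. Degrees and exponents are
related to rational Cherednik algebras in \cite{B}.

\medskip
\noindent
{\bf Example.}
Let $V=\langle x^2-1\rangle$. Then
$$
D=(x^2-1)\p-2x ,\qquad D^\flat=u\pu^2-2\pu-u .
$$
The residues of $e^{ux}(x^2-1)^{-2}$ at $x=\pm1$ span the space
$U=\langle (u-1)e^u,\,(u+1)e^{-u}\rangle$. The leading coefficient of
$D^\flat$ has a simple zero at $u=0$. By Lemma \ref{local}, the exponents of
$U$ at $0$ are $\{0,1+k\}$, where $k$ is the degree of a polynomial annihilated
by $(D^\flat)^\flat=D$. That polynomial can only be a multiple of $x^2-1$, so
the exponents are $\{0,3\}$. And indeed,
$(u-1)e^u+(u+1)e^{-u}=\frac23u^3+\dots$.

\medskip

Section \ref{spaces} contains the complete proof of the main theorem. In
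Section \ref{special} the same argument gives the version of the theorem which
is used in the $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ duality. In Section
\ref{baker} we recover the symmetry of the Baker-Akhiezer functions.

\section{Spaces of quasi-polynomials}\label{spaces}

\subsection{Fundamental operator}\label{sec fund}
A {\it space of quasi-polynomials} is a complex vector space $V$ with a basis
$$
p_{ij}(x)\,e^{\la_ix},\qquad i=1,\dots,n,\quad j=1,\dots,N_i,
$$
where $\la_1,\dots,\la_n\in\C$ are distinct and the $p_{ij}$ are polynomials of
degrees $n_{ij}$, with $0\le n_{i1}<\dots<n_{iN_i}$. We put $N=\dim V\ge1$.
The sum of the spaces $\C[x]e^{\la x}$, $\la\in\C$, is direct, so the numbers
$\la_i,N_i,n_{ij}$ are determined by $V$. We call $V$ {\it reduced} if all
$n_{ij}$ are positive, that is, if $V$ contains no function $e^{\la x}$. In
\cite[Section 2.2]{MTV1} this condition is a part of the definition.

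Let $f_1,\dots,f_N$ be any basis of $V$ and $\Wr_V=\Wr(f_1,\dots,f_N)$ its
Wronskian. {\it The monic fundamental operator}
$$
\bar D_V\,y\ =\ \Wr(f_1,\dots,f_N,y)/\Wr_V
$$
has kernel $V$ and is the only monic operator of order $N$ annihilating $V$.
For the zero space, the Wronskian and the operator are both $1$. Put
$H=\langle f_1,\dots,f_{N-1}\rangle$. Then
\begin{equation}\label{factor}
g\,\bar D_V\ =\ \p\circ g\,\bar D_H ,\qquad\text{where}\quad
g\ =\ \frac1{\bar D_Hf_N}\ =\ \frac{\Wr(f_1,\dots,f_{N-1})}{\Wr_V}\,,
\end{equation}
because both sides have order $N$, have leading coefficient $g$, and
annihilate $V$.

\begin{lem}\label{bounded}
The coefficients of $\bar D_V$ are rational functions bounded at infinity.
\end{lem}

\begin{proof}
Such functions form a ring $R$ closed under differentiation. Take a basis of
quasi-polynomials in \eqref{factor}. By induction on $N$, the coefficients of
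$\bar D_H$ lie in $R$. Then $g$ is a rational function times an exponential, so
$g'/g\in R$, and $\bar D_V=(\p+g'/g)\bar D_H$.
\end{proof}

Let $A(x)$ be a monic polynomial such that $D=A\bar D_V$ has polynomial
coefficients. For exactly one $A$, the least common denominator, these
coefficients have no common zero. The corresponding $D$ is {\it the regularized
fundamental operator} $D_V$. For any choice of $A$, Lemma \ref{bounded} allows
us to write
\begin{equation}\label{flat}
D=\sum_{i=0}^{\deg A}\sum_{j=0}^N A_{ij}\,x^i\p^j
\qquad\text{and to set}\qquad
D^\flat=\sum_{i=0}^{\deg A}\sum_{j=0}^N A_{ij}\,u^j\pu^i .
\end{equation}
Thus $D^\flat$ has order $\deg A$, and its leading coefficient is a monic
polynomial of degree $N$. We have $(D^\flat)^\flat=D$ and
\begin{equation}\label{symbol}
D\,e^{ux}\ =\ \sum\nolimits_{i,j}A_{ij}\,x^iu^j\,e^{ux}\ =\ D^\flat e^{ux} .
\end{equation}
In particular, $z$ is a common zero of the coefficients of $D$ if and only if
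$D^\flat e^{zu}=0$, and $\la$ is a common zero of the coefficients of $D^\flat$
if and only if $De^{\la x}=0$.

\subsection{Conjugate space}
{\it The conjugate space} $V^\star$ is the span of the ratios
$\Wr(h_1,\dots,h_{N-1})/\Wr_V$, where $h_1,\dots,h_{N-1}\in V$.

\begin{lem}\label{conjugate}
We have $\dim V^\star=N$. If $g\in V^\star$ and $y$ is meromorphic near
$z\in\C$, then $\Res_{x=z}\,g\,\bar D_Vy=0$.
\end{lem}

\begin{proof}
Put each $f_k$ in turn last in the basis. Formula \eqref{factor} gives
functions $g_k$ and differential operators $L_k$ with
$g_k\bar D_V=\p\circ L_k$ and $L_kf_l=\delta_{kl}$. The $g_k$ span $V^\star$,
since the Wronskian is multilinear and skew-symmetric. A derivative has no
residue, which proves the second claim. If $\sum c_kg_k=0$, then
$L=\sum c_kL_k$ satisfies $\p\circ L=0$. Hence $L=0$ and $c_k=Lf_k=0$.
\end{proof}

\subsection{Exponents and residues}
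By Gaussian elimination, the nonzero elements of an $N$-dimensional space of
meromorphic functions have exactly $N$ different orders at a point $z\in\C$.
These are {\it the exponents} of the space at $z$. The point is {\it singular}
unless the exponents are $0,\dots,N-1$.

Let $D=A\bar D_V$ be as in \eqref{flat}. For $z\in\C$, set
$$
U_z\ =\ \{\,\Res_{x=z}\,e^{ux}f(x)\ \mid\ f\in A^{-1}V^\star\,\} .
$$

\begin{lem}\label{local}
Let $\mu\ge0$ be the order of $A$ at $z$.
\begin{enumerate}
\item[(i)] The operator $D^\flat$ annihilates $U_z$.
\item[(ii)] If $\mu\le N$, then the exponents of $V$ at $z$ have the form
$$
\{\,0<\dots<N-\mu-1<N-\mu+k_1<\dots<N-\mu+k_\mu\,\},\qquad k_b\ge0,
$$
and $U_z$ has a basis $q_b(u)e^{zu}$, $b=1,\dots,\mu$, where $q_b$ is a
polynomial of degree $k_b$.
\item[(iii)] If $D=D_V$, then $\mu\le N$ and all $k_b$ are positive.
\end{enumerate}
\end{lem}

\begin{proof}
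By Lemma \ref{conjugate}, for every $y$ meromorphic near $z$,
\begin{equation}\label{residue}
\Res_{x=z}\,f\,Dy\ =\ 0 ,\qquad f\in A^{-1}V^\star .
\end{equation}
Taking $y=e^{ux}$ and using \eqref{symbol}, we get (i).

Put $t=x-z$ and write $D=\sum a_{ij}t^i\p^j$. Let $d$ be the largest value of
$j-i$ with $a_{ij}\ne0$. For a Laurent series with lowest term $t^s$ we have
$$
D(t^s+\dots)=I(s)\,t^{s-d}+\dots ,\qquad
I(s)=\sum_{j-i=d}a_{ij}\,s(s-1)\cdots(s-j+1) ,
$$
where the dots stand for higher powers of $t$. The indicial polynomial $I$ is
nonzero, has degree at most $N$, and vanishes at the $N$ exponents of $V$. So
its roots are exactly the exponents, and $\deg I=N$. The latter means that the
lowest term of $A=\sum_i a_{iN}t^i$ has degree $N-d$. Thus $d=N-\mu$.

Let $\mu\le N$. Every summand of $I$ has $j\ge d\ge 0$, so $0,\dots,d-1$ are
roots of $I$. The exponents of $V$ are nonnegative, hence the other $\mu$ roots
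are $d+k_1<\dots<d+k_\mu$ with $k_b\ge0$.

Let $f=t^{-k-1}+\dots$ lie in $A^{-1}V^\star$, where $k\in\Z$. For $y=t^{d+k}$,
equation \eqref{residue} reads $I(d+k)=0$. This leaves $N$ possible values of
$k$, and all of them occur, since $\dim V^\star=N$. Choose one $f$ for each
value; these functions form a basis of $A^{-1}V^\star$. The residue of
$e^{ux}f=e^{zu}e^{ut}f$ is zero if $k<0$, and is $e^{zu}$ times a polynomial
with leading term $u^k/k!$ if $k\ge0$. The nonnegative values of $k$ are
$k_1,\dots,k_\mu$, so (ii) follows.

If $\mu>N$, then $d<0$ and all $a_{0j}$ vanish. If $k_1=0$, then
$D^\flat e^{zu}=0$ by (i) and (ii). In both cases $z$ is a common zero of the
coefficients of $D$, so $D\ne D_V$.
\end{proof}

Apply the lemma to $D_V=A\bar D_V$. It shows that the singular points
$z_1,\dots,z_m$ of $V$ are the zeros of $A$. The exponents of $V$ at $z_a$ can
be written in only one way as
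\begin{equation}\label{exponents}
\{\,0<\dots<N-M_a-1<N-M_a+m_{a1}<\dots<N-M_a+m_{aM_a}\,\}
\end{equation}
with $1\le M_a\le N$ and $m_{a1}>0$, because $N-M_a$ is the least nonnegative
integer missing from this set. Hence at $z=z_a$ we have $\mu=M_a$ and
$k_b=m_{ab}$. In particular,
\begin{equation}\label{leading}
D_V\ =\ \prod_{a=1}^m(x-z_a)^{M_a}\ \bar D_V .
\end{equation}

\subsection{Integral transform}
Set $M=M_1+\dots+M_m$ and $V^\dagger=\prod_a(x-z_a)^{-M_a}\,V^\star$. Following
\cite{MTV1}, define {\it the bispectral dual} of $V$ as the span $U$ of the
integrals
$$
\int_{\gamma_a}e^{ux}f(x)\,dx ,\qquad f\in V^\dagger,\quad a=1,\dots,m,
$$
over small positively oriented circles $\gamma_a$ centered at the points $z_a$.

\begin{theorem}[{\cite[Theorem 2.6]{MTV1}}]\label{main}
Let $V$ be a reduced space of quasi-polynomials and $U$ its bispectral dual.
Then
\begin{enumerate}
\item[(i)] $\dim U=M$.
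\item[(ii)] There are polynomials $q_{ab}(u)$ of degrees $m_{ab}$ such that
$q_{ab}e^{z_au}\in U$, for $a=1,\dots,m$ and $b=1,\dots,M_a$.
\item[(iii)] The regularized fundamental operators of $V$ and $U$ have the form
$$
D_V=\sum_{i=0}^M\sum_{j=0}^NA_{ij}\,x^i\p^j ,\qquad
D_U=\sum_{i=0}^M\sum_{j=0}^NA_{ij}\,u^j\pu^i ,
$$
with the same numbers $A_{ij}$.
\item[(iv)] The singular points of $U$ are exactly $\la_1,\dots,\la_n$.
\item[(v)] The exponents of $U$ at $\la_i$ are
$$
\{\,0<\dots<M-N_i-1<M-N_i+n_{i1}<\dots<M-N_i+n_{iN_i}\,\} .
$$
\end{enumerate}
\end{theorem}

\begin{cor}\label{involution}
The bispectral dual of $U$ is $V$.
\end{cor}

\begin{proof}[Proof of the theorem and the corollary]
Take $D=D_V$. By \eqref{leading}, $U=U_{z_1}\oplus\dots\oplus U_{z_m}$, so
Lemma \ref{local} gives (i) and (ii).

The operator $D^\flat$ annihilates $U$, has order $M=\dim U$, and has a monic
leading coefficient. Its coefficients have no common zero, since $V$ contains
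no function $e^{\la x}$. (As the leading coefficient has degree $N\ge1$, this
forces $M\ge1$.) Hence $D^\flat=D_U$, which is (iii).

Since all $m_{ab}$ are positive, $U$ is again a reduced space of
quasi-polynomials, and parts (i)--(iii) apply to it. Let $V'$ be its bispectral
dual. By (iii), $D_{V'}=(D^\flat)^\flat=D_V$. So $V'=V$, and the corollary is
proved.

Let $\la'_i$ be the singular points of $U$. Write the exponents of $U$ at
$\la'_i$ as in \eqref{exponents}, with $M,N'_i,n'_{ij}$ in place of
$N,M_a,m_{ab}$. By (i) and (ii) for $U$, the space $V'=V$ has a basis
$r_{ij}(x)e^{\la'_ix}$, $j=1,\dots,N'_i$, with $\deg r_{ij}=n'_{ij}$.
Therefore, up to numbering, $\la'_i=\la_i$, $N'_i=N_i$, and $n'_{ij}=n_{ij}$.
These are statements (iv) and (v).
\end{proof}

\section{Special spaces}\label{special}

\subsection{Special fundamental operator}
In applications to the Gaudin model some degrees may be zero. Let $N,M>1$. Let
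$V$ have a basis $p_i(x)e^{\la_ix}$, $i=1,\dots,N$, with distinct $\la_i$ and
$\deg p_i=n_i\ge0$. Let $z_1,\dots,z_M$ be distinct points, outside of which
$V$ is nonsingular, and let the exponents of $V$ at $z_a$ be
$\{0,\dots,N-2,\,N-1+m_a\}$ with $m_a\ge0$. Such a pair $(V,\bs z)$ is said to
be {\it of the $(\bs\la,\bs z,\bs n,\bs m)$-type}.

Put $A=\prod_{a=1}^M(x-z_a)$. {\it The special fundamental operator} of the pair
is $D=A\bar D_V$. By \eqref{leading}, the leading coefficient of $D_V$ is the
product of the factors $x-z_a$ with $m_a>0$. Hence $D$ has polynomial
coefficients.

\subsection{Special integral transform}
{\it The special bispectral dual} of $(V,\bs z)$ is the space
$U=U_{z_1}+\dots+U_{z_M}$ formed with this $A$.

\begin{theorem}[{\cite[Theorem 3.1, Corollary 3.2]{MTV1}}]
The pair $(U,\bs\la)$ is of the $(\bs z,\bs\la,\bs m,\bs n)$-type. Its special
fundamental operator is $D^\flat$, and its special bispectral dual is $V$.
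\end{theorem}

\begin{proof}
By Lemma \ref{local} with $\mu=1$, the space $U$ has a basis $q_ae^{z_au}$,
$a=1,\dots,M$, with $\deg q_a=m_a$, and is annihilated by $D^\flat$. So
$D^\flat=B\bar D_U$ for a monic polynomial $B$ of degree $N$. For monic $p_i$,
the coefficient of $x^{M+n_i}e^{\la_ix}$ in $D(p_ie^{\la_ix})=0$ is $B(\la_i)$.
Hence $B=\prod_{i=1}^N(u-\la_i)$.

Now apply Lemma \ref{local} to $U$ and $D^\flat$. Away from the points $\la_i$
we have $\mu=0$, and $U$ is nonsingular. At $\la_i$ we have $\mu=1$. The
exponents are $\{0,\dots,M-2,\,M-1+k\}$, and the residues are the multiples of
a function $r(x)e^{\la_ix}$ with $\deg r=k$. This function lies in $\ker D=V$.
So $r$ is proportional to $p_i$, and $k=n_i$.
\end{proof}

\section{Baker-Akhiezer functions}\label{baker}

A reduced space $V$ defines a point of Wilson's Grassmannian \cite{W} with the
stationary Baker-Akhiezer function
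$$
\Psi_V(x,u)\ =\ \prod_{i=1}^n(u-\la_i)^{-N_i}\ \bar D_V\,e^{ux} .
$$

\begin{theorem}[{\cite[Theorem 7.1]{MTV1}}]
If $U$ is the bispectral dual of $V$, then $\Psi_U(u,x)=\Psi_V(x,u)$.
\end{theorem}

\begin{proof}
Multiply both sides by $\prod_a(x-z_a)^{M_a}\prod_i(u-\la_i)^{N_i}$. By Theorem
\ref{main} and formula \eqref{leading} for $U$ and for $V$, the claim becomes
$D_Ue^{ux}=D_Ve^{ux}$. This is \eqref{symbol}.
\end{proof}

\end{document}
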